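# Favourite distances: a linear threshold, sharp stability, and the exact value in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swanepoel proved that for fixed $d\ge4$ and sufficiently large $n$, extremal favourite distance digraphs on $n$ points in $\mathbb R^d$ come from Lenz configurations (with one exception for $d=4$), and that nearly extremal ones do so up to $o(n)$ points. We show that $n\ge Cd$ suffices, with $C$ absolute. This is optimal up to the value of $C$. We also replace $o(n)$ by a sharp bound that is uniform in the dimension. Finally, we prove Swanepoel's conjecture on the extremal configurations in $\mathbb R^3$ and show that $f_3(n)=\lceil n^2/4+5n/2\rceil+1$ for large $n$.

## 1. Introduction

For a finite set $S\subset\mathbb R^d$ and $r\colon S\to(0,\infty)$, an *arc* is an ordered pair $(x,y)\in S^2$ with $|x-y|=r(x)$. Let $e_r(S)$ be the number of arcs, and let $f_d(n)$ be its maximum over all $(S,r)$ with $|S|=n$. Let $g_d(n)$ be the maximum in the *furthest neighbour* case $r(x)=\max_{y\in S}|x-y|$.

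Let $u(S)$ be the number of unordered pairs at distance 1. Let $u_d(n)$ and $M_d(n)$ be the maximum numbers of unit pairs and of diameters among $n$ points. Clearly $f_d\ge2u_d$ and $g_d\ge 2M_d$. Throughout, $p=\lfloor d/2\rfloor$.

Take an orthogonal decomposition $\mathbb R^d=V_1\oplus\dots\oplus V_p$ into planes, except that one summand has dimension 3 if $d$ is odd. In each $V_i$ take a sphere about the origin with radius $r_i$, where $r_i^2+r_j^2=\lambda^2$ for $i\ne j$. A *Lenz configuration for the distance $\lambda$* is a translate of a finite, possibly empty, subset of the union of these spheres. The spheres divide it into $p$ *parts*.

In $\mathbb R^3$, a *suspension* is a pair $(S,r)$ such that $S$ lies on the union of a circle and its axis, and for each $x\in S$ on the axis, $r(x)$ is the distance from $x$ to the circle.

### Previous results

**(A)** (Avis–Erdős–Pach [1], Erdős–Pach [4].) For fixed $d\ge4$, $f_d(n)=(1-1/p+o(1))n^2$. Swanepoel [7] improved the error term to $O(n)$ for even $d$ and $O(n^{4/3})$ for odd $d$.

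**(B)** (Swanepoel [7].) For each $d\ge4$ there is $n_0(d)$ with the following property. If $n\ge n_0(d)$ and $(S,r)$ attains $f_d(n)$, or attains $g_d(n)$ in the furthest neighbour case, then $r$ is a constant $\lambda$ and $S$ is a Lenz configuration for $\lambda$. The one exception is for $f_4(n)$ with $8\mid n-1$, where the common centre of the two circles may also occur. In all cases $f_d(n)=2u_d(n)$ and $g_d(n)=2M_d(n)$.

**(C)** (Swanepoel [7].) For $d\ge4$ and $\varepsilon>0$ there are $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$ and $e_r(S)>(1-1/p-\delta)n^2$, then after deleting fewer than $\varepsilon n$ points, $r$ is a constant $\lambda$ and $S$ is a Lenz configuration for $\lambda$ whose parts have sizes within $\varepsilon n$ of $n/p$.

**(D)** (Swanepoel [8].) For large $n$,
$$\lceil n^2/4+5n/2\rceil+1\le f_3(n)\le\lceil n^2/4+5n/2\rceil+12,$$
and every extremal pair becomes a suspension after deleting at most two points. It is conjectured in [8] that no deletion is needed.

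The analogues of (B) and (C) for unit distances and diameters are in [6]. These papers give no bound on $n_0(d)$ and no rate for $\delta$, and I know of no later ones.

### New results

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $d\ge4$ and $n\ge Cd$, and let $S\subset\mathbb R^d$ have $n$ points with $e_r(S)=f_d(n)-\Delta$. Then there are $T\subseteq S$ and $\lambda>0$ such that $r\equiv\lambda$ on $S\setminus T$, the set $S\setminus T$ is a Lenz configuration for $\lambda$, and*
$$|T|\le C\,\frac{d\Delta}{n}+\begin{cases}1,&d=4,\\0,&d\ge6\text{ even},\\ C\sqrt\Delta,&d\text{ odd}.\end{cases}$$
*For $d\ge6$ the same holds for furthest neighbours, with $g_d$ in place of $f_d$.*

Section 5 gives examples attaining the orders $d\Delta/n$ and $\sqrt\Delta$. Taking $\Delta=0$, and using (B) and [6] for $d=4,5$, gives the following.

**Corollary 2.** *Statement (B) holds with $n_0(d)=Cd$ for an absolute constant $C$. In the same range, every set attaining $u_d(n)$ or $M_d(n)$ is a Lenz configuration.*

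The second sentence follows because such a set attains $f_d(n)=2u_d(n)$ or $g_d(n)=2M_d(n)$. The linear order is optimal: for $d\ge6$, the regular simplex on $d+1$ points is extremal and is not a Lenz configuration for its edge length.

For the identity $f_d=2u_d$ alone, (B) and the next statement give a threshold independent of $d$.

**Proposition 3.** *If $d\ge146$, then $f_d(n)=2u_d(n)$ for every $n$.*

Finally, we extend the exact structure theorem to dimension three.

**Theorem 4.** *For all sufficiently large $n$, every pair attaining $f_3(n)$ is a suspension, and*
$$f_3(n)=\lceil n^2/4+5n/2\rceil+1 .$$

The main new tool for Theorem 1 is a rank argument (Lemma 6) that finds a circle containing many points, with no loss as the dimension grows. Results (A)–(C) are needed only in boundedly many dimensions. We do not compute $C$.

We also use these published results.

**(E)** We have $u_3(s)=O(s^{5/3})$ [2]. A 2-sphere of radius $1/\sqrt2$ contains $s$-point sets with $\Omega(s^{4/3})$ unit pairs [3].

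**(F)** (Evertse–Schlickewei–Schmidt [5].) Let $\Gamma\le(\mathbb C^*)^k$ have finite rank $\varrho$, and let $a_1,\dots,a_k\in\mathbb C^*$. Then $\sum a_ix_i=1$ has at most $\exp((6k)^{3k}(\varrho+1))$ solutions in $\Gamma$ with no vanishing nonempty subsum.

## 2. Finding a circle

Call two points *neighbours* if their distance is **not** 1. In particular, each point is its own neighbour. Put $G_{xy}=1-|x-y|^2$. This matrix has rank at most $d+2$, and its nonzero entries are the pairs of neighbours. Write $G[F]$ for the principal submatrix on $F$. For $x\neq y$, the matrix $G[\{x,y\}]$ is singular exactly when $|x-y|=\sqrt2$.

**Lemma 5.** *If $|F|\ge3$ and $G[F]$ has rank at most 2, then $F$ lies on a circle of radius $1/\sqrt2$.*

*Proof.* If $\sum\mu_y=0$, then $\mu^TG[F]\mu=2|\sum\mu_yy|^2$. Hence the affine hull of $F$ has dimension at most 2.

Choose $\mu\ne0$, supported on at most three points, with $G[F]\mu=0$. If $\sum\mu_y=0$, then $\sum\mu_yy=0$, and then $\sum\mu_y|y|^2=0$. This is impossible, since the vectors $(1,y,|y|^2)$ of three distinct points are linearly independent.

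So we may normalise $\sum\mu_y=1$ and translate so that $\sum\mu_yy=0$. Then $1-|x|^2-\sum\mu_y|y|^2=0$ for all $x\in F$. Thus all the values $|x|^2$ are equal, and they equal $1/2$. The origin lies in the affine hull of $F$, which proves the lemma. ∎

**Lemma 6.** *Suppose every point of a finite set $Y\subset\mathbb R^d$ has at most $k$ neighbours in $Y$. Then:*

(a) $|Y|\le(k+2)(p+4)$.

(b) *Some circle of radius $1/\sqrt2$ contains at least $\dfrac{44(|Y|-2k)}{d+2}-21k-60$ points of $Y$, provided this number is at least 3.*

*Proof.* If there is a pair at distance $\sqrt2$, choose one and delete all neighbours of its two points. The remaining points lie on the sphere of radius $1/\sqrt2$ about its midpoint. In either case we obtain $N\ge|Y|-2k$ points, each at distance $\sqrt2$ from at most one other. We work with these points only, and put $D=d+2$.

Consider the subsets $J$ for which $G[J]$ is nonsingular and the neighbour graph on $J$ has only components of size 1 or 2. Choose $J$ of maximum size $j$ and, subject to that, with the fewest components of size 2. (This is in the spirit of Lovász's local-optimum argument for decomposing graphs of bounded degree.) Then $j\le D$, and every point has a neighbour in $J$.

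Call a point *special* if it is in $J$ or at distance $\sqrt2$ from a point of $J$. At most $2j$ points are special. A nonspecial point $y$ has at least two neighbours in $J$. Indeed, suppose $i$ is its only one. If $i$ is isolated in $J$, we could add $y$ to $J$. Otherwise, replacing $i$ by $y$ would reduce the number of components of size 2.

Let $N_3$ be the number of points with at least three neighbours in $J$. Double counting gives $jk\ge2N-2j+N_3$, so
$$N_3+(D-j)k\le\sigma:=Dk+2D-2N. \tag{1}$$
In particular $\sigma\ge0$, which implies (a).

For (b), put $a_y=(G_{iy})_{i\in J}$ and $Q=G[J]^{-1}$. The Schur complement
$$G'_{yz}=G_{yz}-a_y^TQa_z$$
has rank at most $D-j$. Let $E_0$ be the set of nonspecial points with exactly two neighbours in $J$. For $y\in E_0$, the support $U_y$ of $Qa_y$ has at most four elements, because $Q$ is block diagonal. Hence row $y$ of $G'$ has at most $5k$ nonzero entries.

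The rows indexed by $E_0$ are spanned by at most $D-j$ of them. So they all vanish outside a set of at most $5k(D-j)$ columns. Delete the indices of those columns from $E_0$ to get $E$. By (1),
$$|E|\ge N-2D-5\sigma=11N-5Dk-12D,$$
and $G_{yz}=a_y^TQa_z$ for all $y,z\in E$.

Regard each $y\in E$ as an edge joining its two neighbours $i,i'\in J$. This gives a multigraph on $J$, with degrees $\delta_i$, say.

We claim that $i,i'\in U_y$. If $i,i'$ lie in different blocks, this holds because the diagonal entries of $Q$ are nonzero. If they form a block and, say, $Qa_y=\theta e_i$, then $G_{iy}=\theta$ and $1=a_y^TQa_y=\theta^2$. This would make $y$ special, so the claim holds.

An edge $z$ with exactly one end in $U_y$ has $G_{yz}\ne0$. Now consider a parallel class with both ends in $U_y$. Its members $z$ with $G_{yz}=0$ have proportional vectors $a_z$. Any two of them give a singular $2\times2$ principal submatrix, so they are at distance $\sqrt2$. Hence there are at most two of them.

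There are at most six such parallel classes. So, if $\nu_y$ is the size of the parallel class of $y$,
$$k\ge\delta_i+\delta_{i'}-\nu_y-12.$$
The hypothesis of (b) makes $E$ nonempty. The average of $\delta_i+\delta_{i'}$ over $E$ is $\sum_i\delta_i^2/|E|\ge4|E|/D$. Therefore some parallel class $F$ satisfies
$$|F|\ge4|E|/D-k-12\ge44N/D-21k-60.$$
The matrix $G[F]$ has rank at most 2, so Lemma 5 applies. ∎

## 3. Estimates uniform in the dimension

Subsets always carry the restriction of $r$. Define
$$Z(X)=|X|^2-e_r(X),$$
$$\deg_X x=\tfrac12\#\{y\in X:|x-y|\ne r(x)\}+\tfrac12\#\{y\in X:|x-y|\ne r(y)\}.$$
The degrees sum to $Z(X)$, and deleting $x$ lowers $Z$ by $2\deg_Xx-1$. If $r\equiv1$, the degree is the number of neighbours. Any $y$ with $r(y)\ne r(x)$ contributes at least $1/2$ to $\deg_Xx$. Consequently,
$$\text{if $r$ is not constant on $X$, some degree is at least }|X|/4. \tag{2}$$

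**Lemma 7.** *For each $\varepsilon>0$ there is $K_\varepsilon$, independent of $d$, such that*
$$Z(X)\ge(1-\varepsilon)|X|^2/p-K_\varepsilon|X|$$
*for every $(X,r)$ in $\mathbb R^d$ with $d\ge4$. The same holds for $d=2,3$ if $r\equiv1$.*

*Proof.* By (2) and Lemma 6(a), every $s$-point subset has maximum degree at least $s/(p+4)-2$. Repeatedly deleting a point of maximum degree gives
$$Z(X)\ge|X|^2/(p+4)-5|X|.$$
This suffices for $p\ge4/\varepsilon$. The finitely many remaining dimensions follow from (A) and (E). ∎

In the rest of this section and in Section 4, $m$ is a real number larger than a suitable absolute constant. All implied constants are absolute, and $o(\cdot)$ refers to $m\to\infty$, uniformly in the dimension.

Put $\gamma=1/100$. A circle is *rich* for $X$ if it has radius $1/\sqrt2$ and contains at least $(1-\gamma)m$ points of $X$. Call $X$ *tame* if all its degrees are at most $(1+\eta)m$, where $\eta$ is fixed by the next lemma.

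**Lemma 8.** *There is an absolute $\eta\in(0,10^{-4}]$ with the following property. If $(X,r)$ in $\mathbb R^d$ is tame and $|X|\ge(1-\eta)pm$, then after scaling:*

(i) *for $d\ge6$, we have $r\equiv1$ and there are at least two rich circles;*

(ii) *for $d=4,5$, the set $X$ contains a Lenz configuration for the distance 1 on which $r\equiv1$, with both parts of size at least $(1-\gamma)m$.*

*Proof.* First let $d\ge d_0$, a large absolute constant. By (2), $r$ is constant, so scale it to 1. Put $k=(1+\eta)m$. Since $22(1-\eta)-21(1+\eta)>1-\gamma/2$, for large $d_0$ and $m$ we have
$$\frac{44(|X|-3k-2)}{d+2}-21k-60\ge(1-\gamma)m .$$
Lemma 6(b) gives a rich circle. By tameness it contains at most $k+2$ points of $X$. Delete them and apply Lemma 6(b) again to get a second rich circle. The same $d_0$ works for all $\eta\le10^{-4}$.

For $4\le d<d_0$, tameness gives $Z(X)\le\frac{1+\eta}{1-\eta}|X|^2/p$. For small enough $\eta$ we can apply (C) with $\varepsilon=\gamma/(2p)$. After scaling, it gives a Lenz configuration for the distance 1 on which $r\equiv1$, with all parts of size at least $(1-\gamma)m$. This proves (ii).

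If $p\ge3$, at least two of these parts lie on circles of radius $1/\sqrt2$. Also, a point with $r\ne1$ would have degree at least $3(1-\gamma)m/2$, contrary to tameness. ∎

Define
$$\Phi_w(X)=Z(X)-2m|X|+\lfloor w/2\rfloor m^2 .$$
On the sphere of radius $1/\sqrt2$ about the origin, two points are neighbours exactly when they are not orthogonal.

**Lemma 9.** *Let $R$ be a tame subset of this sphere in $\mathbb R^w$, $w\ge0$, with $r\equiv1$ and no rich circle. Then $|R|\le2wm$. With $c_0=\eta^2/4$, we have*
$$\Phi_w(R)\ge c_0wm^2\quad(w\notin\{1,3\}),\qquad \Phi_w(R)\ge-o(m^2)\quad(w\in\{1,3\}).$$

*Proof.* Choose from $R$ a basis of its span. Every point of $R$ is a neighbour of a basis element, so $|R|\le2wm$. The cases $w\le1$ are trivial.

For $w\ge2$ put $s=\lfloor w/2\rfloor\ge w/3$. Lemma 7 gives
$$\Phi_w(R)\ge(|R|-sm)^2/s-o(wm^2).$$
So it suffices to show that $|R|<(1-\eta)sm$ when $w\ne3$.

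For $w=2$ this holds because the sphere is itself a circle and is not rich. For $w\ge6$ it follows from Lemma 8(i). For $w=4,5$, the two parts given by Lemma 8(ii) would span orthogonal linear subspaces. One of these would be a plane, giving a rich circle. ∎

## 4. Proof of Theorem 1

Put $m=n/p$, which is large because $n\ge Cd$, and write $\Phi=\Phi_d$. Put $\Phi^*=\Phi(S)-\Delta$. This is the value of $\Phi$ at an extremal $n$-point configuration. We treat favourite distances ($d\ge4$) and furthest neighbours ($d\ge6$) together. In the latter case, any subset on which $r\equiv1$ has diameter at most 1.

### 4.1 Comparison configurations

A *model* is a Lenz configuration $L$ for the distance 1, with $r\equiv1$. In the furthest neighbour case we also require diameter at most 1. If its parts are $L_1,\dots,L_p$, then
$$\Phi(L)=\sum_{i=1}^p\big[(|L_i|-m)^2-2u(L_i)\big]. \tag{3}$$
Every $n$-point model has $\Phi(L)\ge\Phi^*$. A balanced model shows that $\Phi^*\le p$.

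We can always add a point to any part of a model. In the furthest neighbour case the diameter condition says that all inner products are nonnegative. So we can take the new point on the short arc between two points of the part, or near its only point, or anywhere on its sphere if the part is empty.

Adding a point to a part of size less than $m$ raises (3) by at most 1. Deleting a point from a part of size greater than $m$ that lies on a circle raises (3) by at most 5. Therefore
$$\Phi^*\le\Phi(L)+n-|L|\qquad\text{if }|L|\le n, \tag{4}$$
$$\Phi^*\le\Phi(L)+5\big|n-|L|\big|\qquad\text{if all parts lie on circles.} \tag{5}$$

### 4.2 Passing to a tame set

We may assume $\Delta\le\eta^2mn/2$, since otherwise $T=S$ works. As is usual in the stability method, repeatedly delete a point whose current degree exceeds $(1+\eta)m$. Each deletion lowers $\Phi$ by at least $\eta m$. We end with a tame set $X$ of $n-t$ points, and
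$$\Delta\ge\eta mt+\Phi(X)-\Phi^*. \tag{6}$$
Lemma 7 gives $\Phi(X)\ge-o(mn)$. Since $\Phi^*\le p$, it follows that $t\le\eta n$. So Lemma 8 applies to $X$, and we scale as in that lemma.

### 4.3 Dimensions $d\ge6$

Here $r\equiv1$ on $X$. Let $C_1,\dots,C_q$ be all the rich circles, so $q\ge2$.

Say that $x\in X$ is *attached* to $C_i$ if it is not at distance 1 from all of $C_i$. It is then at distance 1 from at most two points of $C_i$. No point is attached to two rich circles, since it would have at least $2(1-\gamma)m-6$ neighbours.

The points of $X\cap C_i$ are attached to $C_i$, so they are at distance 1 from all of $C_j$ for $j\ne i$. The locus of points at distance 1 from all of $C_j$ is a sphere of radius $1/\sqrt2$, concentric with $C_j$ and orthogonal to its plane. Thus $C_i$ is a great circle of that sphere.

It follows that the $C_i$ have a common centre, which we take as the origin, and lie in mutually orthogonal planes $V_i$. Since $q\ge2$, all of $X$ lies on the sphere of radius $1/\sqrt2$ about the origin.

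Let $W=(V_1\oplus\dots\oplus V_q)^\perp$ and $w=\dim W$, so that $\lfloor w/2\rfloor=p-q$. Let $A_i\subset V_i\oplus W$ be the set of points attached to $C_i$, and put
$$B_i=A_i\setminus C_i,\qquad B=\bigcup_i B_i,\qquad R=X\cap W.$$
The sets $A_1,\dots,A_q,R$ partition $X$, and Lemma 9 applies to $R$.

Let $s_i=|X\cap C_i|$. Each point of $A_i$ has at least $s_i-2$ neighbours on $C_i$, and hence at most $2\gamma m+2$ neighbours off $C_i$. Double counting gives $|B_i|(s_i-2)\le s_i(2\gamma m+2)$, so $|B_i|\le3\gamma m$.

Let $\pi$ be the orthogonal projection onto $W$. It is nonzero at every point of $B$. Put
$$W'=\operatorname{span}\pi(B),\qquad h=\dim W',\qquad R'=R\cap W'^\perp,$$
and choose $b_1,\dots,b_h\in B$ whose projections form a basis of $W'$.

Each $y\in B\cup(R\setminus R')$ has $\langle\pi y,\pi b_l\rangle\ne0$ for some $l$. Then $y$ either lies in the same $B_i$ as $b_l$, or is a neighbour of $b_l$ off its circle $C_i$. Therefore
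$$|B|+|R\setminus R'|\le6\gamma mh. \tag{7}$$

**Case 1: $h\ge2$ or $w\notin\{1,3\}$.** We first show that
$$\Xi:=\Phi_w(R)-2\sum_iu(B_i)\ge c_0wm^2/2. \tag{8}$$

Suppose $h\ge2$. We have $2\sum u(B_i)\le\sum|B_i|^2\le2m|B|$. So (7) gives
$$\Xi\ge\Phi_{w-h}(R')+\lfloor h/2\rfloor m^2-12\gamma hm^2\ge\Phi_{w-h}(R')+hm^2/5.$$
Lemma 9 for $R'$ now gives (8), since $h\ge2w/5$ whenever $w-h\in\{1,3\}$.

Suppose instead that $h\le1$, so $w\notin\{1,3\}$. Then $|B|\le m$ and each $B_i$ lies in a 3-dimensional space. By (E), $\sum u(B_i)=O(m^{5/3})$, and this sum is zero if $w=0$. Lemma 9 for $R$ gives (8).

Now put
$$\Psi=\sum_{i\le q}\big[(|A_i|-m)^2-2u(X\cap C_i)\big].$$
We have $Z(X)\ge Z(R)+\sum Z(A_i)$ and $u(A_i)\le u(X\cap C_i)+2|B_i|+u(B_i)$. Hence
$$\Phi(X)\ge\Psi+\Xi-4|B|.$$

Form a model $L$ by extending each $X\cap C_i$ to $|A_i|$ points on $C_i$, and placing $\lceil m\rceil$ points on each of $p-q$ orthogonal circles in $W$. Then $\Phi(L)\le\Psi+w$ and $\big|n-|L|\big|\le t+3wm$. By (5), $\Phi^*\le\Psi+5t+O(wm)$. So (6), (7) and (8) give
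$$\Delta\ge(\eta m-5)t+c_0wm^2/2-O(wm).$$
Thus $t+wm=O(\Delta/m)$. The set $T=(S\setminus X)\cup B\cup R$ has at most $t+3wm$ points, and it has the required properties.

**Case 2: $h\le1$ and $w\in\{1,3\}$.** Now $d$ is odd. Choose a line $V_0$ with $W'\subseteq V_0\subseteq W$. If $w=3$, let $V_p$ be its orthogonal complement in $W$, and let $C_p$ be the circle of radius $1/\sqrt2$ about the origin in $V_p$. Then $X\subset\bigcup_{i\le p}(V_i\oplus V_0)$. This is a "weak Lenz configuration" in the terminology of [6].

Let $P=X\cap V_0$, a set of at most two *poles*. Let $F_i$ be the set of points of $X$ in $V_i\oplus V_0$ that lie in neither summand, and put $k_i=|F_i|$. Relabel so that $k_1$ is largest, and put $K=\sum_{i\ge2}k_i$. Take
$$T=(S\setminus X)\cup F_2\cup\dots\cup F_p .$$
Then $|T|=t+K$, and $S\setminus T$ is a Lenz configuration.

A point of $F_i$ is not at distance 1 from any pole, or from any point of $F_j$ with $j\ne i$. It is at distance 1 from at most $\kappa$ points of $X\cap C_i$. Here $\kappa=2$ in general, and $\kappa=1$ for furthest neighbours, because the two candidates are antipodal.

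For each $i\ge2$, replace $F_i$ by $k_i$ new points on $C_i$. This gives a model. We gain at least $\sum_{i\ne j}k_ik_j+2|P|K$ arcs and lose at most $\sum_{i\ge2}(k_i^2-k_i+2\kappa k_i)$. By (4) and (6),
$$\Delta\ge(\eta m-1)t+K^2+(2|P|+1-2\kappa)K+2\sum_{i\ge2}k_i(k_1-k_i). \tag{9}$$
In particular, $\Delta\ge(\eta m-1)t+K^2-3K$. If $\Delta\ge1$, this gives $t=O(\Delta/m)$ and $K\le4\sqrt\Delta$, as required.

If $\Delta=0$, then $t=0$, and we must show that $K=0$. Suppose $K\ge1$. Then (9) forces $K\le3$ and $k_1\le4$. In the furthest neighbour case it also forces $P=\emptyset$.

Move every $F_i$, including $F_1$, onto $C_i$. This loses $O(1)$ unit pairs. Then move each pole to a smallest part, losing at most $m$ unit pairs each time. We now have $n$ points on $p$ circles, and the largest part has $s\ge m$ points.

- For favourite distances, replace that part by an $s$-point set on its 2-sphere as in (E). This gains $\Omega(s^{4/3})-s$ unit pairs.
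- For furthest neighbours, move one point of that part to a pole. This keeps the diameter 1 and gains at least $s-3$ unit pairs.

In both cases the total change is positive for large $m$. This contradicts $\Delta=0$.

### 4.4 Dimensions 4 and 5

Here $n=2m$, and we treat favourite distances only. Lemma 8(ii) gives parts $S_1\subset\Sigma_1\subset V_1$ and $S_2\subset C_2\subset V_2$, centred at the origin. Here $C_2$ is a circle, and $\Sigma_1$ is a circle ($d=4$) or a 2-sphere ($d=5$). Each of $\Sigma_1$ and $C_2$ is the locus of points at distance 1 from all of the other.

Let $Y=\{x\in X:r(x)\ne1\}$, $y=|Y|$ and $X_1=X\setminus Y$. For $x\in Y$, tameness implies that all but $4\gamma m$ points of $S_1\cup S_2$ are at distance $1$ or $r(x)$ from $x$. So $x$ is equidistant from three points of $C_2$, and hence $x\in V_1$. If $x\ne0$, then all but $4\gamma m$ points of $S_1$ lie in two hyperplanes of $V_1$ orthogonal to $x$.

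For $d=4$ this is impossible, so $y\le1$. For $d=5$ it cannot hold for two nonparallel vectors $x$, because the two pairs of planes have at most eight common points on $\Sigma_1$. So $Y$ is collinear.

In both cases $e_r(Y)\le2y$. Hence $Z(X)\ge Z(X_1)+y|X_1|+y^2-2y$, that is,
$$\Phi(X)\ge\Phi(X_1)-ty-2y. \tag{10}$$

Let $F_2=X_1\setminus(\Sigma_1\cup C_2)$. A point $x\in F_2$ is at distance 1 from at most two points of $C_2$. By tameness, it is at distance 1 from all but $3\gamma m$ points of $S_1$. For $d=4$ this is impossible, so $F_2=\emptyset$. Whenever $F_2=\emptyset$, put $K=0$ and $L=X_1$.

Otherwise $d=5$. The unit sphere about $x\in F_2$ meets $\Sigma_1$ in a circle $C_1$. This circle does not depend on $x$, since it contains all but $3\gamma m$ points of $S_1$. Let $\Sigma_2\supset C_2\cup F_2$ be the 2-sphere of points at distance 1 from all of $C_1$, and put $F_1=X_1\setminus(\Sigma_2\cup C_1)$.

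Then $X_1\subset\Sigma_1\cup\Sigma_2$, and the situation is symmetric in the two indices:

- deleting either $F_i$ from $X_1$ leaves a Lenz configuration;
- there is no unit pair between $F_1$ and $F_2$;
- a point of $F_i$ is at distance 1 from at most two points of $C_i$.

So we may assume $K:=|F_2|\le|F_1|$. Move $F_2$ onto $C_2$ to get a model $L$. Then
$$\Phi(X_1)-\Phi(L)\ge2K|F_1|-K(K-1)-4K\ge K^2-3K.$$

In all cases $|L|=n-t-y$. Add $t+y$ points to $L$ one at a time, always to a smaller part. By (3),
$$\Phi^*\le\Phi(L)-\tfrac12(t+y)^2+\tfrac12.$$
Combining this with (6) and (10) gives
$$\Delta\ge\eta mt+\tfrac12y^2-2y+K^2-3K-\tfrac12 .$$

Take $T=(S\setminus X)\cup Y\cup F_2$. For $d=4$ we have $K=0$ and $y\le1$, so $\eta mt\le\Delta+2$. As $t$ is an integer and $m$ is large, $|T|\le1+O(\Delta/m)$. For $d=5$ and $\Delta\ge1$ we get $|T|=O(\Delta/m+\sqrt\Delta)$. For $d=5$ and $\Delta=0$, use (B). This proves Theorem 1. ∎

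The parts of $L=S\setminus T$ are also balanced, as in (C). Indeed, $Z(L)\le Z(S)$, (3) and (E) give
$$\sum_i(|L_i|-m)^2\le p+\Delta+2m|T|+O(n^{5/3}).$$

## 5. Sharpness, and proof of Proposition 3

In the two examples below, $r\equiv1$ and $m=n/p$ is large. We use two facts. The neighbour graph on five or more concyclic points is connected. A connected subset of a Lenz configuration lies in one part, so it has dimension at most 3.

**The term $d\Delta/n$.** Let $d\ge6$ be even and $1\le k\le m/10$. Take an extremal Lenz configuration. Its parts have size $m+O(1)$, since otherwise moving a point from a largest to a smallest part would gain arcs. Replace $k$ points of $C_1$ by points of norm $1/\sqrt2$ in $(V_1\oplus V_2)\setminus(V_1\cup V_2)$. Then $\Delta=O(km)$.

If fewer than $k$ points are deleted, a surviving new point connects the survivors on $C_1$ and $C_2$. This gives a connected set of dimension 4. So every admissible $T$ has $|T|\ge k=\Omega(d\Delta/n)$.

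**The term $\sqrt\Delta$.** Fix an odd $d\ge7$, and let $n^{2/3}\le k\le m/10$. Start with a balanced Lenz configuration on $p$ circles, and let $V_0$ be the unused direction. For $i=1,2$, move $k$ points of $C_i$ to points of norm $1/\sqrt2$ in $(V_i\oplus V_0)\setminus(V_i\cup V_0)$. By (A), $\Delta=O(k^2)$. The same connectivity argument gives $|T|\ge k=\Omega(\sqrt\Delta)$.

*Proof of Proposition 3.* For $n\le d+1$, use a regular simplex. For $n>d+1$, let $(S,r)$ be extremal. It suffices to show that $r$ is constant. If it is not, some $x\in S$ lies in at least $n/2$ ordered pairs of distinct points that are not arcs.

Comparison with a balanced Lenz configuration gives $Z(S)\le n\lceil n/p\rceil\le3n^2/(2p)$. So at least half the points have degree at most $3n/p$. Choose three of them other than $x$. Let $A$ be the set of points of $S\setminus\{x\}$ joined in both directions to all three. It omits at most $18n/p$ points of $S\setminus\{x\}$, and $r$ is a constant $\lambda$ on $A$.

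The locus of points at distance $\lambda$ from all of $A$ is a sphere in an affine subspace. It contains three points, so it is infinite. Replace $x$ by a new point of this locus, with $r=\lambda$. The new point lies in at most $36n/p<n/2$ ordered pairs of distinct points that are not arcs. This contradicts extremality. ∎

## 6. Dimension three

We need the following consequence of (F). Its proof is the standard vanishing-subsum argument for subvarieties of tori.

**Lemma 10.** *For each $\varrho$ there is $N(\varrho)$ with the following property. Let $\Gamma\le\mathbb C^*$ have rank at most $\varrho$, and let $P\in\mathbb C[\zeta,\xi]$ have degree at most 4 in each variable. If $\mathcal Z\subset\Gamma^2$ is a set of more than $N(\varrho)$ zeros of $P$, then there are $(\zeta_0,\xi_0)\in\mathcal Z$ and integers $(\alpha,\beta)\ne(0,0)$ such that*
$$P(\zeta_0s^\alpha,\xi_0s^\beta)=0\quad\text{for all }s\in\mathbb C^*.$$

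*Proof.* Assume $P\ne0$. At each zero in $\mathcal Z$, partition the at most 25 terms of $P$ into minimal vanishing subsums, called blocks. Divide each block by one of its terms and apply (F). The ratios of monomials within blocks then take a number of values bounded in terms of $\varrho$. So if $N(\varrho)$ is large, 33 zeros share the same partition and the same ratios.

Consider the differences of exponent vectors within blocks of this partition. Two independent differences would have determinant at most 32 in absolute value. The corresponding ratios would then allow at most 32 points $(\zeta,\xi)$. Hence all the differences are orthogonal to some integer vector $(\alpha,\beta)\ne(0,0)$. The substitution in the lemma multiplies each block by a power of $s$, so each block still vanishes. ∎

*Proof of Theorem 4.* Let $(S,r)$ be extremal, with $n$ large. By (D),
$$e_r(S)\ge\lceil n^2/4+5n/2\rceil+1=\lfloor(n+5)^2/4\rfloor-5. \tag{11}$$
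Write $\mathbb R^3=\mathbb C\times\mathbb R$, and normalise the circle given by (D) to be the unit circle $\mathcal C\subset\mathbb C$. Identify its axis with $\mathbb R$.

Let $A=S\cap\mathcal C$. Let $L$ be the set of points $x\in S$ on the axis with $r(x)=\sqrt{1+x^2}$, and let $T=S\setminus(A\cup L)$. Put $c=|A|$, $\ell=|L|$ and $t=|T|\le2$.

For $y\in L$ define $\zeta(y)=(y+i)/(y-i)\ne1$. Then
$$1+y^2=-\frac{4\zeta(y)}{(\zeta(y)-1)^2}. \tag{12}$$
If $(x,y)$ is an arc within $L$, then $x=(y^2-1)/(2y)$, and therefore
$$\zeta(x)=\zeta(y)^2. \tag{13}$$
This is the angle-doubling map of [8]. In particular, each point of $L$ receives at most one arc from $L$.

**Step 1: the trivial bounds are almost attained.** Let $t'$ be the number of points of $T$ off the axis.

A point of $T$ receives at most one arc from $L$, because the spheres belonging to two points of $L$ meet exactly in $\mathcal C$. It sends at most two arcs to $A$, since otherwise it would be in $L$. It sends at most two arcs to $L$ and at most one to $T$.

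A point of $A$ sends at most two arcs to $\mathcal C$, at most two to the axis, and at most $t'$ elsewhere. Hence
$$e_r(S)\le\ell c+\ell+(4+t')c+O(1)=(\ell+4+t')(c+1)+O(1).$$
The two factors sum to $n+5-(t-t')$. Comparing with (11), we find that $t'=t$, that $c=n/2+O(1)$, and that the bound is attained up to $O(1)$. Consequently:

- All but $O(1)$ points of $L$ receive an arc from $L$.
- All but $O(1)$ points of $A$ are *good*, meaning that they send two arcs to $A$, two arcs to $L$, and an arc to every point of $T$.

Follow arcs backwards within $L$ from any $y\in L$. We either reach one of $O(1)$ points that receive no arc from $L$, or enter a cycle. In the latter case $\zeta(y)$ is a root of unity, by (13). Thus the group $\Gamma$ generated by $\zeta(L)$ has rank $O(1)$.

**Step 2: $T$ is empty.** Suppose $\tau\in T$. Since $\tau$ is off the axis, after a rotation $\tau=(\rho,h)$ with $\rho>0$. Put $a=1+\rho^2+h^2$ and $b=2-a$. Every good $z$ satisfies
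$$r(z)^2=|z-\tau|^2=a-\rho(z+z^{-1}).$$
It also sends an arc to $L$. So by (12), there is $\zeta_z\in\Gamma\setminus\{1\}$ with
$$z+z^{-1}=\varphi(\zeta_z),\qquad\text{where }\varphi(\zeta)=\frac1\rho\Big(a+\frac{4\zeta}{(\zeta-1)^2}\Big).$$

A good point that sends an arc to $w\in A$ lies on the perpendicular bisector plane of $w$ and $\tau$. This plane does not contain $w$, so it meets $\mathcal C$ in at most two points. Hence there are $2c-O(1)$ arcs $(z,w)$ with both ends good.

For such an arc put $X=z+z^{-1}$, $Y=w+w^{-1}$ and $U=z/w+w/z$. Then $U=2-r(z)^2=\rho X+b$. The identity $X^2+Y^2+U^2-XYU=4$ gives
$$H(X,Y):=X^2+Y^2+(\rho X+b)^2-XY(\rho X+b)-4=0 .$$
So $(\zeta_z,\zeta_w)$ is a zero of
$$P(\zeta,\xi)=(\zeta-1)^4(\xi-1)^4H(\varphi(\zeta),\varphi(\xi)),$$
a polynomial of degree at most 4 in each variable.

Each such zero determines $(X,Y)$, so it arises from at most four arcs. For large $n$, Lemma 10 therefore applies to the set of these zeros. It gives one of them, $(\zeta_0,\xi_0)$, and integers $(\alpha,\beta)\ne(0,0)$ such that the rational functions
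$$X(s)=\varphi(\zeta_0s^\alpha),\qquad Y(s)=\varphi(\xi_0s^\beta)$$
satisfy $H(X(s),Y(s))\equiv0$.

Suppose $\beta\ne0$. Choose $s_0$ with $\xi_0s_0^\beta=1$. At $s_0$, the function $Y$ has a pole of order exactly 2, and $X$ is either regular or has a pole of order exactly 2. If $X$ is regular, $Y^2$ is the unique term of $H$ with the highest pole order, namely 4. Otherwise $-\rho X^2Y$ is the unique term with the highest pole order, namely 6. Both cases contradict $H\equiv0$.

Suppose $\beta=0$. Then $Y$ is a constant $Y_0\in[-2,2]$, while $X$ is not constant. So
$$H(X,Y_0)=(1+\rho^2-\rho Y_0)X^2+b(2\rho-Y_0)X+Y_0^2+b^2-4$$
is the zero polynomial. Its leading coefficient forces $\rho=1$ and $Y_0=2$. Its constant term then forces $b=0$, so $h=0$. Thus $\tau\in\mathcal C$, a contradiction.

Hence $T=\emptyset$, and $(S,r)$ is a suspension.

**Step 3: the exact value.** As in [8], we now have
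$$e_r(S)\le\ell c+\ell+4c=(\ell+4)(c+1)-4\le\lfloor(n+5)^2/4\rfloor-4 .$$
By (11), it remains to exclude equality in the first inequality. Suppose equality holds. Then every point of $L$ receives an arc from $L$, and every point of $A$ is good.

By (13), the finite set $\zeta(L)$ is closed under squaring. It does not contain 1. So it consists of roots of unity whose orders are not powers of 2.

The group generated by $A\subset\mathbb C^*$, modulo torsion, is isomorphic to some $\mathbb Z^k$. Order it lexicographically, and choose $z\in A$ with the largest image. The two arcs from $z$ to $A$ end at $z\omega$ and $z\omega^{-1}$ for some $\omega\ne\pm1$. By maximality, $\omega$ is a root of unity.

The point $z$ also sends an arc to some $y\in L$. Put $\zeta=\zeta(y)$. Then $|1-\omega|^2=r(z)^2=1+y^2$, and (12) gives
$$(1-\omega)(1-\omega^{-1})(1-\zeta)(1-\zeta^{-1})=4 .$$
Extend the 2-adic valuation to a valuation $v$ of $\overline{\mathbb Q}$ with $v(2)=1$. We obtain
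$$v(1-\omega)+v(1-\zeta)=1.$$
For a root of unity $\theta\ne1$, the value $v(1-\theta)$ is $2^{1-j}$ if $\theta$ has order $2^j$, and is 0 if its order is not a power of 2. Hence $v(1-\zeta)=0$ and $v(1-\omega)=1$. This forces $\omega=-1$, a contradiction. ∎
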